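\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\FF{\mathbb F}
\def\cE{\mathcal E}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\WS}{\stackrel{*}{\longrightarrow}}

\begin{document}
\title{Asymptotics of discrete product-kernel energy and the limit distribution of maximum projection designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\noindent We find the dominant term, as $N\to\infty$, of the minimal $N$-point energy for the kernel $\prod_{l=1}^d|x_l-y_l|^{-s}$, $s\geq 1$, on an arbitrary compact set in $\RR^d$. On sets of positive volume, we prove that asymptotically optimal configurations are uniformly distributed. The case $s=2$ determines the growth of the maximum projection (MaxPro) criterion and the limit distribution of MaxPro designs in every dimension. These designs are also shown to be optimally separated in all coordinate projections, up to a logarithmic factor.

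We then consider minimum energy designs for the product distance, the case left out of the limit theorem of Joseph, Wang, Gu, Lv, and Tuo. Their theorem extends to this case when the target density is constant, but it fails for some smooth positive densities on the square.

\section{Introduction}

Let $d\geq 2$, and for $z\in\RR^d$ put $\pr z:=|z_1z_2\cdots z_d|$. Thus $\pr{x-y}$ is the volume of the axis-parallel box with opposite corners $x$ and $y$. For $s>0$, a configuration $\omega_N=\{x_1,\ldots,x_N\}$, and a non-empty compact set $A\subset\RR^d$, define
\begin{equation}\label{def}
E_s(\omega_N):=\sum_{1\leq i\neq j\leq N}\frac1{\pr{x_i-x_j}^s},
\qquad
\cE_s(A,N):=\min_{\omega_N\subset A}E_s(\omega_N).
\end{equation}
The energy is infinite when two points share a coordinate. It is lower semi-continuous, so the minimum is attained. A configuration that attains it will be called \emph{optimal}.

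Optimal configurations for $s=2$ on the cube $Q:=[0,1]^d$ are the \emph{maximum projection}, or \emph{MaxPro}, designs of V.R.~Joseph, E.~Gul, and S.~Ba \cite{JGB}. They minimize the criterion
$$
\psi(\omega_N):=\left(\frac{E_2(\omega_N)}{N(N-1)}\right)^{1/d}.
$$
These designs were introduced to fill space in all coordinate projections at once, and they have become a standard tool for computer experiments. Their uniformity has been in doubt. M.~Vo\v rechovsk\'y and J.~Ma\v sek \cite{VM} found that numerically optimized designs of a fixed size avoid the corners of the cube and oversample an inner layer. As far as we know, it has not been decided whether this bias survives as $N\to\infty$, and the asymptotic behavior of $\min\psi$ has not been determined.

For the Riesz kernel $|x-y|^{-s}$, $s\geq d$, the corresponding questions were answered by D.P.~Hardin and E.B.~Saff \cite{HS} (see also the book \cite{BHS}). Their proof for $s>d$ assembles a large configuration from small copies of an optimal one, using the fact that distant copies barely interact. This is not available for \eqref{def}. The kernel is singular on whole hyperplanes, and two distant copies can have infinite mutual energy.

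Earlier results for product kernels concern mainly particular configurations. X.~He \cite{He} constructed lattice designs with quasi-optimal separation in projections. M.~Haase and N.~Nagel \cite{HN} computed the asymptotics of tensor product energies of Fibonacci lattices. For the related packing problem, M.~Boshernitzan and V.~Delecroix \cite{BD} proved that $1/\sqrt5$ is the largest density of a planar set with $\pr{x-y}\geq1$ for all pairs of its points.

A weighted form of this packing problem is used for deterministic sampling. Given a positive continuous probability density $f$ on $Q$ and $r>0$, V.R.~Joseph, D.~Wang, L.~Gu, S.~Lv, and R.~Tuo \cite{JWGLT} define a \emph{minimum energy design} as a maximizer of
$$
\min_{i\neq j}\ \bigl(f(x_i)f(x_j)\bigr)^{1/(2d)}\rho_r(x_i,x_j),
\qquad
\rho_r(x,y):=\Bigl(\frac1d\sum_{l=1}^d|x_l-y_l|^r\Bigr)^{1/r}.
$$
For every $r\in(0,\infty)$ and Lipschitz $f$, they prove that the designs (with ties broken by the smallest index) have limit distribution $f$; see \cite[Theorem 1]{JWGLT}. To obtain good projections they also use the limiting case $r=0$, which amounts to maximizing
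\begin{equation}\label{med}
\Psi_f(\omega_N):=\min_{i\neq j}\sqrt{f(x_i)f(x_j)}\ \pr{x_i-x_j}.
\end{equation}
Their theorem does not cover this case.

We settle both questions about the limit distribution. The answer is positive for \eqref{def} and, in general, negative for \eqref{med}.

Several ingredients of our proofs are known. Summing over boxes of equal volume and all shapes goes back to K.F.~Roth \cite{Roth}. Lattices from totally real fields were used for quadrature by K.K.~Frolov \cite{Frolov}. The passage from energy asymptotics to uniform distribution by convexity follows \cite{HS}. In Section \ref{sep} we average a potential over the set that remains after neighborhoods of its singularities are removed, as was done for Riesz kernels in \cite{KS}, \cite{ES}, and \cite[Lemma 4.2]{BB}. The main new step is in Section \ref{low}, where averaging over box shapes proves the existence of the limit without assembling any configurations.

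\section{Notation and definitions}

We write $|A|$ for the Lebesgue measure of $A$. A \emph{box} is a product of $d$ intervals. We set $\cE_s(A,0)=\cE_s(A,1)=0$ and, when $s$ is fixed, abbreviate
$$
e(N):=\cE_s(Q,N).
$$
The quantity $\cE_s(A,N)$ does not decrease with $N$. For an invertible diagonal matrix $T$ and $u\in\RR^d$,
\begin{equation}\label{scale}
\cE_s(TA+u,N)=|\det T|^{-s}\cE_s(A,N).
\end{equation}
In particular, $\cE_s(B,N)=|B|^{-s}e(N)$ for every closed box $B$ of positive volume, whatever its shape.

Our normalizing sequence is
$$
\tau_s(N):=\begin{cases}N^{1+s}(\ln N)^{d-1},& s>1,\\ N^2(\ln N)^d,& s=1.\end{cases}
$$
If $n/N\to c\in(0,\infty)$ as $N\to\infty$, then $\tau_s(n)/\tau_s(N)\to c^{1+s}$.

Let $\nu(\omega_N):=N^{-1}\sum_{i=1}^N\delta_{x_i}$, and let $\WS$ denote weak$^*$ convergence of measures. A sequence $\{\omega_N\}$ in $A$ is \emph{asymptotically optimal} if $E_s(\omega_N)/\cE_s(A,N)\to1$.

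Finally, $\FF$ denotes a totally real number field of degree $d$; such fields exist for every $d$. Its discriminant, regulator, and Dedekind zeta function are $D$, $R$, and $\zeta_\FF$.

\section{Main results}

\begin{thm}\label{main}
Let $d\geq2$ and $s\geq1$. There is a constant $C_{s,d}\in(0,\infty)$ such that for every non-empty compact set $A\subset\RR^d$,
\begin{equation}\label{limit}
\lim_{N\to\infty}\frac{\cE_s(A,N)}{\tau_s(N)}=\frac{C_{s,d}}{|A|^s},
\end{equation}
where the right-hand side is $\infty$ if $|A|=0$. If $|A|>0$, then every asymptotically optimal sequence $\{\omega_N\}$ in $A$ satisfies
\begin{equation}\label{unif}
\nu(\omega_N)\WS\frac{\mathbf 1_A\,dx}{|A|},\qquad N\to\infty.
\end{equation}
\end{thm}

In particular, MaxPro designs are asymptotically uniformly distributed in every dimension, and
$$
\min_{\omega_N\subset Q}\psi(\omega_N)^d=(C_{2,d}+o(1))\,N(\ln N)^{d-1}.
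$$

\begin{thm}\label{const}
We have $C_{1,d}=2^d/d!$. For $s>1$ and every totally real field $\FF$ of degree $d$,
\begin{equation}\label{bounds}
\frac{2\,(s(s+1))^{d-1}}{(d-1)!}\leq C_{s,d}\leq\frac{2D^{s/2}\zeta_\FF(s)}{(d-1)!\,R}.
\end{equation}
\end{thm}

For example, $\FF=\mathbb Q(\sqrt5)$ gives $12\leq C_{2,2}<24.2$.

\begin{thm}\label{separation}
Let $s>1$ and let $A\subset\RR^d$ be compact with $|A|>0$. There is $c=c(A,s,d)>0$ such that every optimal configuration of $N\geq2$ points in $A$ satisfies
\begin{equation}\label{sepineq}
\pr{x_i-x_j}\geq\frac{c}{N(\ln N)^{d-1}},\qquad i\neq j.
\end{equation}
\end{thm}

When $A=Q$, the product of any $k$ coordinate differences is at least $\pr{x_i-x_j}$. Hence the projection of a MaxPro design onto any $k$ coordinates has minimal Euclidean distance at least $\sqrt k\,\bigl(c^{-1}N(\ln N)^{d-1}\bigr)^{-1/k}$. No configuration can do better than order $N^{-1/k}$.

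\begin{thm}\label{medthm}
Let $\omega_N\subset Q$, $N\geq2$, be any sequence of maximizers of \eqref{med}.

{\rm(a)} If $f\equiv1$, then $\nu(\omega_N)\WS\mathbf 1_Q\,dx$ for every $d\geq2$.

{\rm(b)} Let $d=2$. For every $\varepsilon\in(0,1)$ there are a positive $C^\infty$ probability density $f$ on $Q$ and a rectangle $B\subset Q$ of positive area such that every such sequence satisfies
$$
\limsup_{N\to\infty}\frac{\#(\omega_N\cap B)}N\leq\varepsilon\int_Bf\,dx.
$$
In particular, $\nu(\omega_N)$ does not converge to $f\,dx$.
\end{thm}

\begin{remark}
The condition $s\geq1$ is necessary for \eqref{unif}. For $0<s<1$ the kernel is integrable, and limit distributions of optimal configurations minimize the continuous energy \cite[Chapter 4]{BHS}. The uniform measure on $Q$ is not a minimizer, because its potential $\prod_l\bigl(x_l^{1-s}+(1-x_l)^{1-s}\bigr)/(1-s)$ is continuous and non-constant.
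\end{remark}

\begin{remark}
The conclusion is stable under imperfect optimization. Suppose that $E_2(\omega_N)\leq(1+\varepsilon)\cE_2(Q,N)$ for all $N$. By Lemma \ref{liminf} below, every weak$^*$ limit point of $\nu(\omega_N)$ has a density $g$ with $\int_Qg^3\leq1+\varepsilon$. Since $g^3-3g+2=(g-1)^2(g+2)$, we get $\int_Q(g-1)^2\leq\varepsilon/2$.
\end{remark}

\begin{remark}
We obtain no rate in \eqref{unif}, so there is no conflict with the finite-sample findings of \cite{VM}. We do not determine $C_{s,d}$ for $s>1$, and we do not treat minimization restricted to Latin hypercubes.
\end{remark}

\section{Upper estimate}\label{up}

Put $U_1:=2^d/d!$, and for $s>1$ let $U_s$ be the right-hand side of \eqref{bounds}. This section is devoted to the following bound.

\begin{proposition}\label{upper}
For $s\geq1$ we have $\limsup_{N\to\infty}e(N)/\tau_s(N)\leq U_s$.
\end{proposition}

We use three classical facts (see \cite[Chapters 2, 5, and 6]{Marcus}). Let $\sigma_1,\ldots,\sigma_d$ be the real embeddings of $\FF$.
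\begin{itemize}
\item The vectors $(\sigma_1\gamma,\ldots,\sigma_d\gamma)$, where $\gamma$ runs over the integers of $\FF$, form a lattice $\Lambda$ of covolume $\sqrt D$. For $\gamma\neq0$, the value of $\pr\cdot$ at this vector is the norm of the ideal $(\gamma)$, a positive integer.
\item On the group of units, the map $\gamma\mapsto(\ln|\sigma_l\gamma|)_{l=1}^d$ has kernel $\{\pm1\}$. Its image is a lattice in the hyperplane $\sum_lt_l=0$, of covolume $R$ for the measure $dt_1\cdots dt_{d-1}$.
\item If $a_n$ is the number of principal integral ideals of norm $n$, then $\sum_{n\leq x}a_n\sim2^{d-1}RD^{-1/2}x$ as $x\to\infty$.
\end{itemize}

\begin{lemma}\label{lattice}
Let $B$ be a closed box of positive volume, and let $\theta^d=|B|/(N\sqrt D)$. Then some translate of $\theta\Lambda$ has at least $N$ points in $B$. Any two of them satisfy $\pr{x-y}\geq\theta^d$.
\end{lemma}

\begin{proof}
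The lattice $\theta\Lambda$ has covolume $|B|/N$, so the mean number of points of its translates in $B$ is $N$. The second claim follows from the first fact above.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Take $N$ points from Lemma \ref{lattice} with $B=Q$, and put $T:=1/\theta$. Then
\begin{equation}\label{latsum}
e(N)\leq N\,(N\sqrt D)^s\,S,\qquad
S:=\sum_{z\in\Lambda,\ 0<\|z\|_\infty\leq T}\pr z^{-s}.
\end{equation}
Let $L:=\ln T^d=\ln N+O(1)$, and fix a principal ideal of norm $n\leq e^L$. For its generators $\gamma$, the vectors $t=(\ln T-\ln|\sigma_l\gamma|)_l$ form a translate of the logarithmic unit lattice, each vector occurring twice. The generators that contribute to $S$ correspond to the points of the simplex $\{t_l\geq0,\ \sum_lt_l=L-\ln n\}$.

Attach a fundamental parallelepiped to each such point. These parallelepipeds are disjoint and lie in $\{t_l\geq-c/d,\ \sum_lt_l=L-\ln n\}$, where $c>0$ depends only on $\FF$. The latter simplex has measure $(L+c-\ln n)^{d-1}/(d-1)!$. Therefore
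\begin{equation}\label{S}
S\leq\frac2{(d-1)!\,R}\sum_{n\leq e^L}\frac{a_n}{n^s}(L+c-\ln n)^{d-1}.
\end{equation}
For $s>1$ the last sum is at most $\zeta_\FF(s)(L+c)^{d-1}$, and \eqref{latsum} gives the claim.

For $s=1$, partial summation gives $G(y):=\sum_{n\leq e^y}a_n/n\sim2^{d-1}RD^{-1/2}y$ as $y\to\infty$. The sum in \eqref{S} is then at most
$$
(d-1)\int_0^{L+c}G(y)(L+c-y)^{d-2}\,dy=(1+o(1))\,\frac{2^{d-1}R}{\sqrt D}\cdot\frac{L^d}d.
$$
Hence $S\leq(1+o(1))2^dL^d/(d!\sqrt D)$, and we again apply \eqref{latsum}.
\end{proof}

\section{Lower estimate}\label{low}

Here we prove \eqref{limit} for the cube.

\begin{thm}\label{cube}
For every $s\geq1$ the limit $C_{s,d}:=\lim_{N\to\infty}e(N)/\tau_s(N)$ exists, and it has the properties stated in Theorem \ref{const}.
\end{thm}

The proof requires two lemmas.

\begin{lemma}\label{slab}
For $M\geq2$ and $n\geq0$ we have $e(n)\geq\lfloor n/M\rfloor^{1+s}e(M)$.
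\end{lemma}

\begin{proof}
Assume that $q:=\lfloor n/M\rfloor\geq1$. Order the points of an optimal $n$-point configuration by their first coordinates, which are distinct, and form $q$ consecutive groups of $M$ points. The groups lie in slabs of $Q$ whose widths $w_j>0$ have sum at most $1$. By \eqref{scale} and convexity,
$$
e(n)\geq e(M)\sum_{j=1}^qw_j^{-s}\geq q^{1+s}e(M).\qedhere
$$
\end{proof}

For $t,u\in\RR^d$, consider the box $B(u,t):=\prod_l[u_l,u_l+e^{-t_l}]$, of volume $v=e^{-\sum_lt_l}$. For $x,y\in\RR^d$,
\begin{equation}\label{overlap}
|\{u:\ x,y\in B(u,t)\}|=v\prod_{l=1}^d\bigl(1-|x_l-y_l|e^{t_l}\bigr)_+.
\end{equation}
Let $h(\sigma):=(1-e^{-\sigma})_+$ for $\sigma\in\RR$, and let $h^{*d}$ be its $d$-fold convolution. Define
$$
W(p):=h^{*d}(\ln(1/p)),\qquad 0<p\leq1.
$$
Since $0\leq h\leq\mathbf 1_{[0,\infty)}$, we have
\begin{equation}\label{W1}
W(p)\leq\frac{(\ln(1/p))^{d-1}}{(d-1)!}.
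\end{equation}
The function $h_s(\sigma):=e^{-s\sigma}h(\sigma)$ has maximum $b_s:=s^s/(1+s)^{1+s}$ and integral $1/(s(s+1))$. Therefore
\begin{equation}\label{W2}
p^sW(p)=h_s^{*d}(\ln(1/p))\leq b_s\,(s(s+1))^{1-d}.
\end{equation}

The next lemma turns an inequality for finite sets into an asymptotic lower bound.

\begin{lemma}\label{average}
Let $s>1$, let $\alpha,\beta,w>0$, and let $k:(0,1]\to[0,\infty)$ be a function such that $p^sk(p)W(p)\leq w$ for all $p$. Suppose that every finite set $Y\subset Q$ of finite energy satisfies
\begin{equation}\label{local}
\sum_{x,y\in Y,\ x\neq y}k(\pr{x-y})\geq\alpha\,\#Y-\beta.
\end{equation}
Then
$$
\liminf_{N\to\infty}\frac{e(N)}{\tau_s(N)}\geq\frac{b_s\,\alpha^{1+s}}{(d-1)!\,w\,\beta^s}.
$$
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ and $0<v<\delta^d$. Let $\Sigma$ be the simplex of all $t$ with $t_l\geq\ln(1/\delta)$ and $\sum_lt_l=\ln(1/v)$. Its measure with respect to $dt=dt_1\cdots dt_{d-1}$ is
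$$
V:=\frac{(\ln(\delta^d/v))^{d-1}}{(d-1)!}.
$$
Let $m$ be the measure $v^{-1}\,du\,dt$ on the family of boxes $B(u,t)$, $t\in\Sigma$, that meet $Q$. These boxes have volume $v$ and sides at most $\delta$. Hence the total mass of $m$ is at most $(1+\delta)^dV/v$, and $m\{B:\ x\in B\}=V$ for each $x\in Q$.

Let $x,y\in Q$ and $p:=\pr{x-y}>0$. If $p>v$, no box of the family contains both points. If $p\leq v$, substitute $\sigma_l=-t_l-\ln|x_l-y_l|$ in \eqref{overlap}. Since $\sum_l\sigma_l=\ln(v/p)$, we get
$$
m\{B:\ x,y\in B\}=\int_\Sigma\prod_{l=1}^dh(\sigma_l)\,dt\leq W(p/v).
$$

Now let $\omega_N$ be optimal on $Q$. Map a box $B$ of the family onto $Q$ by a translation and a diagonal matrix. Then \eqref{local} gives
$$
\sum_{x,y\in\omega_N\cap B,\ x\neq y}k\bigl(\pr{x-y}/v\bigr)\geq\alpha\,\#(\omega_N\cap B)-\beta.
$$
Integrate this with respect to $m$. On the left, a pair with $\pr{x-y}=p\leq v$ contributes at most $k(p/v)W(p/v)\leq wv^sp^{-s}$. Thus
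$$
w\,v^s\,e(N)\geq V\Bigl(\alpha N-\frac{(1+\delta)^d\beta}v\Bigr).
$$
Put $v=\kappa/N$ with $\kappa>0$ fixed, so that $V\sim(\ln N)^{d-1}/(d-1)!$. Letting $N\to\infty$ and then $\delta\to0$, we obtain
$$
\liminf_{N\to\infty}\frac{e(N)}{\tau_s(N)}\geq\frac{\kappa^{-s}(\alpha-\beta/\kappa)}{(d-1)!\,w}.
$$
It remains to choose $\kappa=(1+s)\beta/(s\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cube} for $s>1$]
Denote the lower and upper limits of $e(N)/\tau_s(N)$ by $\underline C$ and $\overline C$. Since $n(n-1)\geq2n-2$ for all integers $n$, Lemma \ref{average} applies with $k\equiv1$, $\alpha=\beta=2$, and $w$ equal to the right-hand side of \eqref{W2}. Together with Proposition \ref{upper}, this gives
\begin{equation}\label{twosided}
\frac{2(s(s+1))^{d-1}}{(d-1)!}\leq\underline C\leq\overline C\leq U_s.
\end{equation}
We must show that $\underline C\geq\overline C$.

Fix $\lambda>0$ and let $M$ be large. By convexity, $(y_+)^{1+s}\geq(1+s)\lambda^sy-s\lambda^{1+s}$ for all real $y$. Taking $y=n/M-1$ and using Lemma \ref{slab}, we find that
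\begin{equation}\label{tangent}
e(n)\geq\alpha n-\beta,\qquad n\geq0,
\end{equation}
where
$$
\alpha:=(1+s)\lambda^s\,\frac{e(M)}M,\qquad
\beta:=\alpha M\,\frac{1+s+s\lambda}{1+s}.
$$
By \eqref{twosided}, $\ln\alpha\sim s\ln M$ as $M\to\infty$. In particular, we may assume that $\ln\alpha\geq d-1$.

We claim that \eqref{local} holds for $k(p):=\min\{p^{-s},\alpha\}$, and we argue by induction on $\#Y$. If $\pr{x-y}^{-s}\leq\alpha$ for all pairs in $Y$, the left-hand side of \eqref{local} equals $E_s(Y)$, and \eqref{tangent} applies. Otherwise, delete one point of a pair with $\pr{x-y}^{-s}>\alpha$. The left-hand side drops by at least $2\alpha$ and the right-hand side by $\alpha$, so the induction hypothesis gives the claim.

Put $\eta:=\alpha^{-1/s}$, so that $p^sk(p)=\min\{1,(p/\eta)^s\}$. The function $p^s(\ln(1/p))^{d-1}$ increases on $(0,\eta]$, because $\ln(1/\eta)\geq(d-1)/s$. By \eqref{W1}, we may therefore take
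$$
w=\frac{(\ln(1/\eta))^{d-1}}{(d-1)!}=\frac{(s^{-1}\ln\alpha)^{d-1}}{(d-1)!}.
$$
Lemma \ref{average} now yields
$$
\underline C\geq\frac{b_s\,\alpha^{1+s}\beta^{-s}}{(s^{-1}\ln\alpha)^{d-1}}
=\Bigl(\frac{s\lambda}{1+s+s\lambda}\Bigr)^s\frac{e(M)}{M^{1+s}(s^{-1}\ln\alpha)^{d-1}}.
$$
Take the upper limit as $M\to\infty$, and then let $\lambda\to\infty$. This gives $\underline C\geq\overline C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cube} for $s=1$]
Let $\omega_N$ be optimal on $Q$, and let $\delta>0$ be so small that $(1+\delta)^{-d}>\delta$. Fix $t\in\RR^d$ with all $t_l\geq\ln(1/\delta)$. The function $u\mapsto\#(\omega_N\cap B(u,t))$ has integral $Nv$ and vanishes outside a set of measure at most $(1+\delta)^d$. So the integral of its square is at least $N^2v^2(1+\delta)^{-d}$. Computing that integral by \eqref{overlap} and dividing by $v^2$, we get
$$
\sum_{x,y\in\omega_N,\ x\neq y}\ \prod_{l=1}^de^{t_l}\bigl(1-|x_l-y_l|e^{t_l}\bigr)_+\geq\frac{N^2}{(1+\delta)^d}-\frac Nv.
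$$
Integrate with respect to $dt_1\cdots dt_d$ over those $t$ for which also $v\geq1/(\delta N)$. For large $N$ they form a simplex of volume $(\ln(\delta^{d+1}N))^d/d!$. Since $\int_\RR e^t(1-ae^t)_+\,dt=1/(2a)$ for $a>0$, it follows that
$$
2^{-d}e(N)\geq N^2\bigl((1+\delta)^{-d}-\delta\bigr)\frac{(\ln(\delta^{d+1}N))^d}{d!}.
$$
Letting $N\to\infty$ and then $\delta\to0$ gives $\liminf e(N)/\tau_1(N)\geq2^d/d!$. Proposition \ref{upper} supplies the reverse estimate.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{const}}

Theorem \ref{const} is contained in Theorem \ref{cube}. To pass to general sets, we first estimate the energy in terms of the limit distribution.

\begin{lemma}\label{liminf}
Let $s\geq1$, and let $\omega_N$ be configurations in a compact set $A$. Suppose that, along an infinite set of indices $N$, we have $\nu(\omega_N)\WS\mu$ and $\ell:=\liminf E_s(\omega_N)/\tau_s(N)<\infty$. Then $\mu=g\,dx$, where
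$$
C_{s,d}\int g^{1+s}\,dx\leq\ell.
$$
\end{lemma}

\begin{proof}
Only countably many hyperplanes $\{x_l=c\}$ have positive $\mu$-measure. Hence we can translate the dyadic grid so that all its cubes have $\mu$-null boundaries. Let $P$ run over the half-open cubes of side $2^{-j}$ in this grid, and put $N_P:=\#(\omega_N\cap P)$. Then $N_P/N\to\mu(P)$, and by \eqref{scale},
$$
E_s(\omega_N)\geq\sum_P|P|^{-s}e(N_P).
$$
Let $g_j$ be the function equal to $\mu(P)/|P|$ on each $P$. Theorem \ref{cube} gives
$$
\ell\geq C_{s,d}\sum_P|P|^{-s}\mu(P)^{1+s}=C_{s,d}\int g_j^{1+s}\,dx.
$$
Thus $\{g_j\}$ is bounded in $L^{1+s}$, and a subsequence converges weakly to some $g$ with $C_{s,d}\int g^{1+s}\leq\ell$. Since $g_j\,dx\WS\mu$, we have $\mu=g\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The density $g$ in Lemma \ref{liminf} vanishes almost everywhere outside $A$ and has integral $1$. Hence $|A|>0$, and H\"older's inequality gives $\int g^{1+s}\geq|A|^{-s}$, with equality only for $g=\mathbf 1_A/|A|$. Every sequence of probability measures on $A$ has a weak$^*$ convergent subsequence, so we can draw two conclusions.

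First, $\liminf\cE_s(A,N)/\tau_s(N)\geq C_{s,d}|A|^{-s}$. This settles the case $|A|=0$.

Second, if $|A|>0$, then \eqref{unif} holds whenever $E_s(\omega_N)/\tau_s(N)\to C_{s,d}|A|^{-s}$. In particular, it holds for optimal configurations $\omega_n^*$ on $Q$.

It remains to prove that, for $|A|>0$,
\begin{equation}\label{upperA}
\limsup_{N\to\infty}\frac{|A|^s\,\cE_s(A,N)}{\tau_s(N)}\leq C_{s,d}.
\end{equation}
Fix $\delta\in(0,1)$. By \eqref{scale}, the left-hand side is unchanged by translations and dilations of $A$, so we may assume that $A\subset[0,\delta]^d$. Then $A+u\subset Q$ for all $u\in\Omega:=[0,1-\delta]^d$. Put
$$
F_n(u):=\frac1n\#(\omega_n^*\cap(A+u))=\int\mathbf 1_A(x-u)\,d\nu(\omega_n^*)(x).
$$
If $\varphi$ is continuous with compact support, then $\int\varphi(x-u)\,d\nu(\omega_n^*)(x)$ converges boundedly to $\int_Q\varphi(x-u)\,dx$. By Fubini's theorem,
$$
\limsup_{n\to\infty}\int_\Omega\bigl|F_n(u)-|A|\bigr|\,du\leq2\,\|\mathbf 1_A-\varphi\|_{L^1}.
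$$
The right-hand side can be made arbitrarily small. Hence the measure of
$$
\Omega_n:=\{u\in\Omega:\ F_n(u)\geq(1-\delta)|A|\}
$$
tends to $(1-\delta)^d$.

Given $N$, let $n:=\lceil N/((1-\delta)|A|)\rceil$. For $u\in\Omega_n$, the set $A+u$ contains at least $N$ points of $\omega_n^*$. On the other hand, a given pair of points lies in $A+u$ only for $u$ in a set of measure at most $|A|$. Therefore
$$
|\Omega_n|\,\cE_s(A,N)\leq\int_\Omega E_s\bigl(\omega_n^*\cap(A+u)\bigr)\,du\leq|A|\,e(n).
$$
By Theorem \ref{cube}, the left-hand side of \eqref{upperA} is at most $(1-\delta)^{-1-s-d}C_{s,d}$. Letting $\delta\to0$ proves \eqref{upperA}, and with it \eqref{limit} and \eqref{unif}.
\end{proof}

\section{Proof of Theorem \ref{separation}}\label{sep}

\begin{proof}
By scaling we may assume that $A\subset Q$. The image of Lebesgue measure on $[-1,1]^d$ under $z\mapsto\pr z$ has density $2^d(\ln(1/p))^{d-1}/(d-1)!$ on $(0,1)$. For $0<\eta\leq e^{-1}$, put $J(\eta):=2^d\eta\,(\ln(1/\eta))^{d-1}$. Then, with $z$ ranging over $[-1,1]^d$,
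\begin{gather*}
|\{z:\ \pr z<\eta\}|=2^d\eta\sum_{j=0}^{d-1}\frac{(\ln(1/\eta))^j}{j!}\leq3J(\eta),\\
\int_{\pr z\geq\eta}\frac{dz}{\pr z^s}\leq\frac{J(\eta)}{(s-1)\,\eta^s}.
\end{gather*}
Take $\eta=c_0/(N(\ln N)^{d-1})$. Since $\ln(1/\eta)\leq\ln(1/c_0)+d\ln N$, we can fix $c_0=c_0(A,d)>0$ so small that $\eta\leq e^{-1}$ and $NJ(\eta)\leq|A|/6$ for all $N\geq2$.

Let $\{x_1,\ldots,x_N\}$ be optimal, and fix $i$. The set
$$
A':=\{y\in A:\ \pr{y-x_j}\geq\eta\ \text{ for all } j\neq i\}
$$
has measure at least $|A|-3NJ(\eta)\geq|A|/2$. Applying this bound to add one point at a time also shows that $\cE_s(A,N)<\infty$. Consequently, $x_i$ minimizes over $A$ the potential of the other points. The minimum does not exceed the mean over $A'$, so
$$
\sum_{j\neq i}\frac1{\pr{x_i-x_j}^s}\leq\frac1{|A'|}\sum_{j\neq i}\int_{A'}\frac{dy}{\pr{y-x_j}^s}
\leq\frac{2NJ(\eta)}{|A|(s-1)\eta^s}\leq\frac1{(s-1)\eta^s}.
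$$
Keeping a single term on the left gives \eqref{sepineq} with $c=(s-1)^{1/s}c_0$.
\end{proof}

\section{Proof of Theorem \ref{medthm}}

\begin{proof}[Proof of part {\rm(a)}]
Let $\Delta(N)$ be the maximum of \eqref{med} for $f\equiv1$. For a box $P$ in place of $Q$, the maximum is $|P|\Delta(N)$. Among the slabs in the proof of Lemma \ref{slab}, one has width at most $1/\lfloor N/M\rfloor$. Hence $\Delta(N)\leq\Delta(M)/\lfloor N/M\rfloor$ for $N\geq M\geq2$.

It follows that $\limsup N\Delta(N)\leq M\Delta(M)$ for every $M\geq2$. So $N\Delta(N)$ has a finite limit, which is at least $D^{-1/2}$ by Lemma \ref{lattice}.

Suppose that a cube $P\subset Q$ contains $N_P\geq2$ points of $\omega_N$. Then $\Delta(N)\leq|P|\Delta(N_P)$, that is,
$$
\frac{N_P}N\leq|P|\,\frac{N_P\Delta(N_P)}{N\Delta(N)}.
$$
Therefore $\limsup N_P/N\leq|P|$. In any finite partition of $Q$ into cubes, both the numbers $N_P/N$ and the numbers $|P|$ add up to $1$. Thus $N_P/N\to|P|$ for each cube of the partition, and the assertion follows.
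\end{proof}

For part (b) we need the packing bound of \cite{BD} with a logarithmic error term. A self-contained proof is in the Appendix.

\begin{proposition}\label{packing}
Let $\delta>0$, and suppose that $n$ points of a closed axis-parallel rectangle of area $V\delta\geq0$ satisfy $\pr{x-y}\geq\delta$ pairwise. Then
$$
n\leq\frac V{\sqrt5}+2\log_2(1+V)+3.
$$
\end{proposition}

\begin{proof}[Proof of part {\rm(b)}]
Let $K\geq2$ be a large number, and put $b:=\frac12+K^{-2}$. Choose a non-increasing $C^\infty$ function $F$ on $[0,1]$ that equals $1$ on $[0,\frac12]$ and $K^{-2}$ on $[b,1]$. Let $f(x):=F(x_2)/\int_0^1F$ and $B:=[0,1]\times[b,1]$. Then
\begin{equation}\label{target}
\int_Bf\,dx\geq K^{-2}(1-b)\geq\frac1{4K^2}.
\end{equation}
A constant factor in $f$ does not change the maximizers of \eqref{med}, so we may use $F(x_2)$ in place of $f$.

Apply Lemma \ref{lattice} to the rectangle $[0,1]\times[0,\frac12]$ and the field $\mathbb Q(\sqrt5)$, for which $D=5$. Comparison with the resulting configuration shows that all pairs of distinct points $x,y\in\omega_N$ satisfy
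\begin{equation}\label{threshold}
\sqrt{F(x_2)F(y_2)}\ \pr{x-y}\geq\delta:=\frac1{2\sqrt5\,N}.
\end{equation}
Since $F\leq1$, we have $\pr{x-y}\geq\delta$ for all pairs. If one of the two points lies in $B$, then \eqref{threshold} also gives $|x_1-y_1|\geq K\delta$.

Suppose that $n:=\#(\omega_N\cap B)\geq1$, and let $z_1<\cdots<z_n$ be the first coordinates of these points. The intervals $(z_j,z_j+K\delta)$, $1\leq j<n$, are disjoint, lie in $[0,1]$, and contain no first coordinate of a point of $\omega_N$. Removing them from $[0,1]$ leaves $n$ closed intervals $I_1,\ldots,I_n$, possibly degenerate, of total length $1-(n-1)K\delta$.

The $N-n$ points outside $B$ lie in the rectangles $I_j\times[0,b]$. Write the areas of these rectangles as $V_j\delta$. Then
$$
\sum_{j=1}^nV_j=\frac b\delta-b(n-1)K\leq\sqrt5\,(1+2K^{-2})N-\frac{(n-1)K}2\leq5N.
$$
Apply Proposition \ref{packing} to each rectangle and use the concavity of the logarithm. We obtain
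$$
N-n\leq(1+2K^{-2})N-\frac{(n-1)K}{2\sqrt5}+n\Bigl(2\log_2\Bigl(1+\frac{5N}n\Bigr)+3\Bigr),
$$
or equivalently,
$$
\frac{n-1}n\cdot\frac K{2\sqrt5}\leq\frac{2N}{K^2n}+2\log_2\Bigl(1+\frac{5N}n\Bigr)+4.
$$
If $n\geq\varepsilon N/(4K^2)$ for infinitely many $N$, it follows that
$$
\frac K{2\sqrt5}\leq\frac8\varepsilon+2\log_2\Bigl(1+\frac{20K^2}\varepsilon\Bigr)+4.
$$
This is false once $K$ is large enough in terms of $\varepsilon$. For such $K$ we have $\limsup n/N\leq\varepsilon/(4K^2)$, and \eqref{target} completes the proof.
\end{proof}

\section{Appendix}

We now establish Proposition \ref{packing}. As in \cite{BD}, the constant $\sqrt5$ comes from a lower bound for the area of a triangle.

\begin{proof}[Proof of Proposition \ref{packing}]
We may assume that $n\geq2$, so that $V\geq1$. After scaling, $\delta=1$ and the rectangle is $[0,a]\times[0,b]$ with $ab=V$. Label the points $(\xi_k,\eta_k)$ so that $\xi_1<\cdots<\xi_n$. The numbers $\eta_k$ are distinct.

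Let $g_k:[0,b]\to[0,a]$ be the continuous piecewise linear function with nodes $\eta_1,\ldots,\eta_k$ and values $\xi_1,\ldots,\xi_k$ there, extended as a constant below the smallest node and above the largest one. Since $\xi_k$ exceeds all values of $g_{k-1}$, we have $g_k\geq g_{k-1}$. We estimate
$$
S_k:=\int_0^b(g_k-g_{k-1})\,d\eta,\qquad 2\leq k\leq n.
$$

Suppose first that $\eta_k$ lies between two consecutive nodes $\eta_i,\eta_j$ of $g_{k-1}$, where $i<j<k$. Then $S_k$ is the area of the triangle formed by the points with indices $i,j,k$. After a translation and possibly a reflection in the horizontal axis, its vertices are $(0,0)$, $(x,Y)$, and $(X,y)$, where $0<x<X$ and $0<y<Y$. The numbers
$$
p:=xY,\qquad q:=Xy,\qquad r:=(X-x)(Y-y)
$$
are all at least $1$, and $XY+xy=p+q+r$. Since $2S_k=XY-xy$,
$$
4S_k^2=(p+q+r)^2-4pq=(p-q)^2+2r(p+q)+r^2\geq5.
$$
Thus $S_k\geq\sqrt5/2$.

Suppose next that $\eta_k$ exceeds the largest node $\eta_j$ of $g_{k-1}$. Then
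$$
S_k=(\xi_k-\xi_j)\Bigl(\frac{\eta_k-\eta_j}2+b-\eta_k\Bigr).
$$
If $b-\eta_k\geq\eta_k-\eta_j$, then $S_k\geq3/2>\sqrt5/2$. Otherwise we call $k$ exceptional. In that case $b-\eta_k<(b-\eta_j)/2$, while $b-\eta_j\geq\eta_k-\eta_j\geq1/a$.

So the distance from the largest node to $b$ lies in $[1/a,b]$ before each exceptional step, and it is at least halved by that step. This distance never increases. Hence there are at most $1+\log_2V$ exceptional indices. The case where $\eta_k$ is below all earlier nodes is symmetric and gives at most $1+\log_2V$ further exceptions.

Summing over the remaining indices, we get
$$
\int_0^bg_n\,d\eta\geq\frac{\sqrt5}2\,(n-3-2\log_2V).
$$
The reflection $\xi\mapsto a-\xi$ replaces $g_n$ by $a-g_n$, so the same bound holds for the integral of $a-g_n$. Adding the two bounds gives $V\geq\sqrt5\,(n-3-2\log_2V)$, which proves the proposition.
\end{proof}

\end{document}
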